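# Which line graphs are normal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patakfalvi proved that line graphs of cubic graphs are normal. We characterize all graphs whose line graph is normal, and we show that normality of a line graph can be decided in polynomial time. In particular, the line graph of a connected regular graph $G$ of any degree is normal unless $G$ is $C_5$, $C_7$, or a complete graph of odd order at least five.

## 1. Introduction

A graph is *normal* if its vertices can be covered by a family of cliques and by a family of independent sets so that every clique of the first family meets every set of the second.

### Previous results

Körner [5] proved that perfect graphs are normal, and that the only non-normal cycles are $C_5$ and $C_7$. The line graph $L(G)$ is clearly normal if every edge of $G$ lies in a perfect matching. Patakfalvi [7] proved that $L(G)$ is normal for every cubic graph $G$, and more generally whenever all degrees are $1$ or $3$. Boros, Gurvich and Milanič [1] characterized the line graphs with the much stronger property that every maximal clique meets every maximal independent set.

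De Simone and Körner [2] conjectured that graphs with no induced $C_5$, $C_7$ or $\overline{C_7}$ are normal. This is false in general [4]. The line-graph case of the conjecture is the subject of a thesis by Schülzke [10], which I have not been able to consult. That case also follows from Theorem 1 below (see Section 5). I know of no earlier characterization of normal line graphs, even for line graphs of 4-regular graphs.

### New results

A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. It is *equimatchable* if all maximal matchings have the same size. An *EFC graph* has both properties, so each of its maximal matchings misses exactly one vertex.

In this paper, a *barrier* is a vertex set $S$ such that $G-S$ has exactly $|S|-1$ components, all factor-critical.

A *bad end of rank $m\ge1$* is a pair $(f,H)$, where $f$ is a vertex and $H$ is a component of $G-f$, such that either

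* $H\cong K_{2m}$ and $f$ is adjacent to every vertex of $H$, or
* $H\cong K_{m,m}$ and $f$ has a neighbour in each side of $H$.

We allow $H=G-f$. A bad end of rank one is a *pendant triangle* with *apex* $f$.

A graph is normal if and only if all its components are, so it suffices to treat connected graphs.

**Theorem 1.** *Let $G$ be a connected simple graph with at least one edge. Then $L(G)$ fails to be normal if and only if one of the following holds.*

*(A) $G$ has a bad end of rank at least two.*

*(B) $G$ is a 2-connected EFC graph on at least five vertices, and no maximal independent set of $G$ is a barrier.*

**Corollary 2.** *Let $G$ be a connected simple graph with $n\ge 2$ vertices and maximum degree $\Delta$. If $n$ is even, or $n>4\Delta+1$, or $G$ has a cut vertex, then $L(G)$ is normal if and only if (A) fails. In particular, $L(G)$ is normal whenever $n$ is even and $G$ is 2-connected or triangle-free.*

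**Theorem 3.** *Conditions (A) and (B) can be tested in polynomial time. Hence normal line graphs can be recognized in polynomial time.*

**Theorem 4.** *Let $r\ge1$, and let $G$ be a connected simple graph all of whose degrees are $1$ or $r$. Then $L(G)$ is normal if and only if $G$ is not $C_5$, $C_7$, or $K_{2m+1}$ with $m\ge2$.*

Patakfalvi's theorem is the case $r=3$ of Theorem 4. Our good sets, defined in Section 3, are the complements of his good vertex covers. We do not use his theorem.

## 2. Tools

We identify induced subgraphs with their vertex sets. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

We use the theorems of Hall, König and Tutte, and the fact that any matching can be augmented to a maximum matching without uncovering a vertex. We also use the following statements; see [6] for matching theory.

**(T)** If no matching of a graph $H$ covers a set $R$, then for some $X\subseteq V(H)$, more than $|X|$ odd components of $H-X$ are contained in $R$. (Apply Tutte's theorem after adding a large clique of suitable parity joined to $V(H)\setminus R$.)

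**(GE)** If a maximum matching of $H$ misses $d$ vertices, then for some $X$ the graph $H-X$ has $|X|+d$ components, all factor-critical.

**(S)** (Sumner [11].) A connected graph in which every maximal matching is perfect is $K_{2m}$ or $K_{m,m}$.

**(R)** (Rado [8], for graphic matroids.) Let $E_1,\dots,E_q$ be edge sets such that, for every $j$, the union of any $j$ of them contains a forest with $j$ edges. Then there are distinct edges $e_i\in E_i$ forming a forest.

## 3. Good sets

In Sections 3 and 4 we allow loops, regarded as one-element edges. The other edges are *links*. Parallel edges are identified.

A *packing* is a set of pairwise disjoint edges, and a *matching* is a packing without loops. An independent set contains no looped vertex. In a bad end $(f,H)$ we require $H$ to be loopless.

An *$I$-packing* is a packing that covers every vertex outside $I$. An independent set $I$ is *good* if every edge, including every loop, lies in an $I$-packing. Independent supersets of good sets are good.

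**Lemma 5.** *A graph with a bad end has no good set.*

*Proof.* Let $(f,H)$ be a bad end, and let $I$ be independent. If $H$ is complete, choose $h\in H$ with $I\cap H\subseteq\{h\}$. No packing containing $fh$ covers the odd set $H-h$.

If $H=K_{m,m}$, then $I$ avoids one side. No packing that contains an edge from $f$ to the other side covers this side. ∎

Let $G\ne K_3$ be a connected simple graph with an edge. Obtain $G^\circ$ by deleting the two non-apex vertices of every pendant triangle and putting a loop at its apex. The bad ends of $G^\circ$ are exactly the bad ends of $G$ of rank at least two.

**Lemma 6.** *$L(G)$ is normal if and only if $G^\circ$ has a good set.*

*Proof.* Independent sets of $L(G)$ are matchings of $G$. Every clique of $L(G)$ is a triangle of $G$ or is contained in the star of all edges at a vertex.

Suppose $I$ is good in $G^\circ$. As cliques, take the pendant triangles and the stars in $G$ at the vertices of $V(G^\circ)\setminus I$. They cover $E(G)$.

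Convert the $I$-packings to matchings of $G$, in all possible ways, as follows. Replace each loop by an edge from its vertex into a pendant triangle. In every other pendant triangle, add the edge opposite the apex. These matchings meet all the chosen cliques. They cover $E(G)$, because the apex of each pendant triangle is incident with an edge outside that triangle.

Conversely, take families witnessing normality, and enlarge the cliques to full stars or triangles. Let $R$ be the set of vertices missed by at least one matching of the family. No chosen star is centred in $R$, so every edge inside $R$ lies in a chosen triangle. A matching of the family that misses $y$ contains the opposite edge of each chosen triangle at $y$. Hence the chosen triangles at any $y\in R$ are edge-disjoint.

Choose a maximal independent subset $I$ of $R$ greedily, considering vertices of degree two first. For each $x\in R\setminus I$, fix a neighbour $y\in I$, taking $y$ of degree two if $x$ has degree two. Let $xyw$ be the chosen triangle on $xy$, and put $e_x=yw$. The edges $e_x$ are distinct, since $y$ is the only end of $e_x$ in $I$ and the chosen triangles at $y$ are edge-disjoint.

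If a matching $M$ of the family misses $x\in R\setminus I$, then it contains $e_x=yw$. Replace this edge by $xw$. Doing this for all such $x$ turns $M$ into a matching covering $V(G)\setminus I$.

Every edge other than the $e_x$ lies in one of the new matchings. So does $e_x$ if $x$ has a third neighbour $x'$: a matching of the family containing $xx'$ must contain $e_x$, and it does not miss $x$. Thus an edge can be lost only if it joins the apex of a pendant triangle to a vertex of $I$ in that triangle. In particular, in each pendant triangle at least one edge at the apex is retained.

Restrict the new matchings to $G^\circ$, and add the loop at every uncovered looped vertex. These packings show that the loopless vertices of $I\cap V(G^\circ)$ form a good set. ∎

## 4. Existence of good sets

**Proposition 7.** *Let $G$ be a connected graph, with loops allowed, that has no bad end. Then $G$ has a good set, except possibly when it is a loopless 2-connected EFC graph.*

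*Proof.* Let $G$ be a counterexample with the fewest vertices. Let $V$ be its vertex set and $F$ its set of looped vertices. Clearly $|V|\ge2$. We use minimality only for smaller graphs that have a loop.

### Step 1. There is no cut vertex

Suppose $G-f$ has components $H_1,\dots,H_q$ with $q\ge2$. Let $G_i$ be $G[H_i+f]$ with a loop at $f$. A bad end of $G_i$ would be a bad end of $G$, so $G_i$ has a good set $I_i\subseteq H_i$. An $I_i$-packing containing the loop at $f$ yields a packing $M_i$ inside $H_i$ that covers $H_i\setminus I_i$.

Take an edge of $G$, say in $G_1$. Choose an $I_1$-packing containing it, and add $M_2,\dots,M_q$. If this uses a loop at $f$ that is absent from $G$, delete that loop and replace $M_2$ by an $I_2$-packing containing a link at $f$. Thus $\bigcup I_i$ is good, a contradiction.

### Step 2. Admissible sets

Call an independent set $I$ *admissible* if either $G$ is not factor-critical, or some matching misses at least two vertices and misses only vertices of $I\cup F$.

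Suppose there is no admissible set. Then $G$ is factor-critical, and every maximal matching of $G-F$ misses exactly one vertex of $G$. If $F=\emptyset$, then $G$ is a loopless 2-connected EFC graph, which is excluded. So $F=\{f\}$, and by Step 1 and (S), $G-f$ is $K_{m,m}$ or $K_{2m}$.

The first case gives a bad end, since a factor-critical graph with a link is not bipartite. In the second case, the absence of bad ends gives a non-neighbour $h$ of $f$, and then $\{h\}$ is good. Both are contradictions.

So admissible sets exist. Call those of maximum size *optimal*. They are maximal independent sets.

### Step 3. A smallest obstacle

An *obstacle* for $I$ is a pair $(S,\mathcal K)$, where $S\subseteq V$ and $\mathcal K$ is a nonempty family of odd components of $G-S$, all disjoint from $I\cup F$, such that either

* $|\mathcal K|\ge|S|$, or
* $|\mathcal K|=|S|-1$ and $S$ contains a link.

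Every independent set $I$ has an obstacle. Indeed, some edge $e$ lies in no $I$-packing. Then no matching of $G-V(e)$ covers $V\setminus(I\cup F\cup V(e))$. Apply (T), and put $S=X\cup V(e)$.

For an obstacle, write $Z=\bigcup\mathcal K$ and $W=S\cup Z$. Over all optimal sets $I$ and all their obstacles, choose $(I,S,\mathcal K)$ with $|W|$ minimum and, subject to this, with $|S|$ maximum.

Every vertex of $Z$ has a neighbour in $I\cap S$, so $S\ne\emptyset$. Minimality then gives $|\mathcal K|\le|S|$. We speak of the *even case* if $|\mathcal K|=|S|$, and of the *odd case* otherwise. Write $N(\mathcal X)=N(\bigcup\mathcal X)$. Minimality also gives the next two facts.

**(1)** If $\emptyset\ne\mathcal X\subsetneq\mathcal K$, then $|N(\mathcal X)|\ge|\mathcal X|+1$. Also $N(\mathcal K)=S$.

**(2)** If $\mathcal X\subsetneq\mathcal K$, $N(\mathcal X)\subseteq S'\subseteq S$ and $|S'|\le|\mathcal X|+1$, then $S'$ contains no link.

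Every $K\in\mathcal K$ is factor-critical. Otherwise Tutte's theorem gives $v\in K$ and $X\subseteq K-v$ such that $K-v-X$ has at least $|X|+2$ odd components. Replacing $K$ by these components and adding $X+v$ to $S$ contradicts our choice.

Let $\Lambda$ be the bipartite graph with sides $S$ and $\mathcal K$ in which $b$ is joined to $K$ when $b\in N(K)$. By (1), (2) and Hall's theorem:

* In the even case, every edge of $\Lambda$ lies in a perfect matching.
* In the odd case, $\Lambda-b$ has a perfect matching for every $b\in S$. So does $\Lambda-x-y-K$, for every link $xy$ in $S$ and every $K\in\mathcal K$.

A matching of $\Lambda$ lifts to a matching of $G[W]$. It can be completed inside each member $K$ so that $K$ is fully covered if it was matched in $\Lambda$, and otherwise has one prescribed vertex missed. Consequently, $G[W]$ is factor-critical in the odd case. In both cases we obtain:

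**(3)** If $T\subseteq Z$ meets every member of $\mathcal K$ and $U\subseteq S$, then $G[W]-U$ has a matching covering $W\setminus(U\cup T)$.

In the odd case with $U=\emptyset$, this matching uses a link in $S$.

### Step 4. The members of $\mathcal K$ are cliques

Let $T\subseteq Z$ be an independent set meeting every member. Then $I'=(I\setminus S)\cup T$ is independent. We claim that it is admissible.

Only factor-critical $G$ needs an argument. Let $M$ witness the admissibility of $I$. Since $M$ covers $Z$, it matches at least $|\mathcal K|$ vertices of $S$ into $Z$. So it misses at most one vertex of $W$. Let $U$ be the set of vertices of $S$ that $M$ matches outside $W$, and replace the part of $M$ inside $W$ by the matching from (3). By parity, the number of missed vertices does not decrease. All of them now lie in $I'\cup F$, which proves the claim.

Optimality gives $|T|\le|I\cap S|\le|\mathcal K|$. Hence every member of $\mathcal K$ is a clique.

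From now on, fix a set $T$ consisting of one vertex from each member. The corresponding set $I'$ is optimal.

### Step 5. The links inside $W$

Call a link of $G[W]$ *easy* if it lies in a matching of $G[W]$ covering $W\setminus T$. Otherwise call it *hard*. Links in $S$ are easy by (3).

In the even case all links are easy. A link between $S$ and $Z$ lies in a perfect matching of $G[W]$. For a link inside a clique $K$, start from a link joining a third vertex of $K$ to $S$.

For the rest of this step, assume the odd case. Then $W\ne V$. Otherwise $G$ would be factor-critical and every matching covering $Z$ would miss at most one vertex, contrary to the admissibility of $I$.

Let $\partial\subseteq S$ be the set of vertices of $W$ that have a loop or a neighbour outside $W$. By Step 1, $|\partial|\ge2$.

*Every link $e$ of $G[W]$ lies in a matching of $G[W]$ covering $W\setminus(T\cup\partial)$.* Suppose not. Then (T), applied in $G[W]-V(e)$, gives a set $S'$ with $V(e)\subseteq S'\subseteq W$ such that at least $|S'|-1$ odd components of $G[W]-S'$ avoid $T\cup\partial$. They are components of $G-S'$, and they form an obstacle for $I'$. By our extremal choice, this obstacle spans $W$, and $|S'|\le|S|=|T|+1$. But then $T\cup\partial\subseteq S'$, contradicting $|\partial|\ge2$.

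Now let $e$ be hard. Since $G[W]$ is factor-critical, $G[W]-V(e)$ has a matching missing only one vertex. By augmentation we obtain a matching $M_e\ni e$ of $G[W]$ that misses exactly one vertex $b_e$, with $b_e\in\partial$. It must match $S-b_e$ into distinct members of $\mathcal K$.

Let $K_e$ be the member that meets $e$, and let $t_e\in S$ be the vertex matched into $K_e$. Put
$$D_e=\{b\in S-t_e:\ \Lambda-t_e-K_e-b\text{ has a perfect matching}\}.$$
Then $b_e\in D_e$. Keeping the edges of $M_e$ that meet $K_e$, and rematching the rest, gives:

**(4)** If $U\subseteq S-t_e$ meets $D_e$, then $G[W]-U$ has a matching that contains $e$ and covers $W\setminus(U\cup T)$.

No link joins $D_e$ to $S-t_e$. Otherwise we could apply (4) with $U$ the two ends of that link, add the link, and conclude that $e$ is easy.

Let $\mu$ be a perfect matching of $\Lambda-t_e$. The set $D_e$ consists of the vertices reachable from $\mu(K_e)$ by even $\mu$-alternating paths in $\Lambda-t_e-K_e$. Hence $\mu$ matches $K_e$, and every member adjacent to $D_e$, into $D_e$.

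Put $S_e=S\setminus D_e$, and let $\mathcal X_e$ consist of the members not matched by $\mu$ into $D_e$. Then
$$N(\mathcal X_e)\subseteq S_e,\qquad |\mathcal X_e|=|S_e|-1,\qquad K_e\notin\mathcal X_e.$$
By (2), $S_e$ contains no link. Thus every link in $S$ joins $t_e$ to $D_e$.

Fix a link $xy$ in $S$. Each hard link $e$ has either *type $x$*, meaning $t_e=x$ and $y\in D_e$, or *type $y$*, meaning $t_e=y$ and $x\in D_e$.

**(5)** Each $b\in S$ lies in $D_e$ for all $e$ of type $x$, or lies in $D_e$ for all $e$ of type $y$.

Otherwise $S_e\cap S_{e'}\ne\emptyset$ for some $e$ of type $x$ and $e'$ of type $y$. By (1), $|\mathcal X_e\cap\mathcal X_{e'}|\le|S_e\cap S_{e'}|-1$. Hence
$$|\mathcal X_e\cup\mathcal X_{e'}|\ge|S_e\cup S_{e'}|-1.$$
The member $K_e$ is adjacent to $x\notin S_{e'}$, so it lies in neither family. Since $S_e\cup S_{e'}$ contains the link $xy$, this contradicts (2).

### Step 6. Contracting $W$

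We treat both cases again. Call a loopless component $H$ of $G-W$ *special* if it is either

* a $K_{2m}$, $m\ge2$, in which every vertex has a neighbour in $W$, or
* a $K_{m,m}$, $m\ge1$, in which each side has a neighbour in $W$.

Since $G$ has no bad end, every special component satisfies $|N(H)|\ge2$.

Delete the special components, and contract $W$ to a single looped vertex $w$. The resulting graph $G'$ is connected and smaller than $G$. It has no bad end: one at $w$ would come from a special component, and any other would be a bad end of $G$. So $G'$ has a good set $I_0$.

We will choose a vertex $j_H$ in each special component so that the independent set
$$I^*=I_0\cup T\cup\{j_H:H\text{ special}\}$$
is good in $G$.

An *outer packing* is a packing of $G$ that uses no link of $G[W]$ and covers $V\setminus(W\cup I^*)$. Its *trace* is the set of vertices of $W$ that it covers. Every trace is a subset of $S$, so by (3) every outer packing extends to an $I^*$-packing.

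Call a hard link $e$ *settled* if some trace meets $D_e$ and avoids $t_e$. By (4), it suffices to ensure that

1. the empty set is a trace;
2. every edge other than the links of $G[W]$ lies in an outer packing;
3. every hard link is settled.

Take an $I_0$-packing containing the loop at $w$. Delete that loop, and add perfect matchings of the special components. This gives an outer packing $M_0$ with empty trace.

A loop at $b\in S$ can be added to $M_0$, giving trace $\{b\}$. Next, take an edge that meets a non-special component of $G-W$. Its image lies in an $I_0$-packing of $G'$. Lift this packing to $G$, dropping the loop at $w$ if it is used, and add perfect matchings of the special components. We obtain an outer packing containing the edge. If the edge has an end $b\in S$, the trace is $\{b\}$.

Thus a hard link $e$ is settled if $b_e$ has a loop or a neighbour in a non-special component.

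Now consider a special component $H$. Every link inside $H$ lies in a perfect matching of $H$, and hence in an outer packing. All packings described next are obtained from $M_0$ by changing only edges that meet $H$.

*Suppose $H=K_{2m}$ with $m\ge2$.* Since every vertex of $H$ has a neighbour in $S$ and $|N(H)|\ge2$, there are disjoint links $b_1h_1,b_2h_2$ from $S$ to $H$. Choose $j_H\notin\{h_1,h_2\}$.

A link $bh$ from $S$ to $H-j_H$ lies in an outer packing with trace $\{b\}$. A link $bj_H$ lies in one with trace $\{b,b_i\}$, for each $b_i\ne b$.

Let $e$ be hard with $b_e\in N(H)$. Either $\{b_e\}$ is a trace, or $b_e\notin\{b_1,b_2\}$ and both $\{b_e,b_1\}$ and $\{b_e,b_2\}$ are traces. In both cases $e$ is settled.

*Suppose $H=K_{m,m}$.* Let its sides be $X,Y$, with sets of neighbours $P,Q$ in $S$ respectively, named so that $|P|\ge|Q|$. Choose $j_H\in Y$.

A link from $p\in P$ to $X$ lies in an outer packing with trace $\{p\}$. A link from $q\in Q$ to $Y$ lies in one with trace $\{p,q\}$, for each $p\in P-q$. Such a $p$ exists because $|P\cup Q|\ge2$ and $|P|\ge|Q|$.

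Hence a hard link $e$ with $b_e\in N(H)$ is settled unless $P=\{t_e\}$ and $Q=\{b_e\}$.

Requirements 1 and 2 now hold. This finishes the even case, which has no hard links.

### Step 7. Settling the remaining hard links

Call a special $K_{m,m}$ *thin* if $|P|=|Q|=1$. In a thin component $H$ we may interchange the names of the sides. We can therefore make $\{p\}$ a trace for either prescribed $p\in N(H)$. We then say that $H$ *serves* $p$.

If $N(H)\ne\{x,y\}$, let $H$ serve a vertex outside $\{x,y\}$. Since every $t_e$ is $x$ or $y$, this settles all hard links with $b_e\in N(H)$. So we are done unless some thin component $H_0$ has $N(H_0)=\{x,y\}$. Make arbitrary choices in any other such components.

Suppose $G$ has a loop, or $G-W$ has a component other than $H_0$. By Step 6, some singleton $\{b\}$ is a trace regardless of the choice in $H_0$. By (5), it settles all hard links of one type, say type $x$. Let $H_0$ serve $x$. The trace $\{x\}$ settles all hard links of type $y$. So $I^*$ is good, a contradiction.

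Therefore $G$ is loopless and $V=W\cup H_0$. Then $G$ is factor-critical. To miss a vertex of $W$, match $H_0$ internally. To miss a vertex of $H_0$, use a link from the opposite side of $H_0$ to $W$.

Let $M$ be any matching that misses only vertices of $I$. It matches at least $|S|-1$ vertices of $S$ into $Z$, and the vertices it misses in $H_0$ lie on one side. If $M$ has no link between $W$ and $H_0$, it misses at most one vertex of $W$ and none of $H_0$. Otherwise it has exactly one such link, and it misses no vertex of $W$ and exactly one of $H_0$. Thus $I$ is not admissible, the final contradiction. ∎

## 5. EFC graphs and the proof of Theorem 1

From now on all graphs are simple.

**Lemma 8.** *Let $J$ be a maximal independent set of an EFC graph $G$.*

*(a) $J$ is contained in a barrier.*

*(b) $J$ is good if and only if it is a barrier.*

*(c) If $J$ is a maximum independent set and is not good, then for some $s\notin J$ the graph $G-J-s$ is a disjoint union of $|J|$ odd cliques.*

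*Proof.* (a) Suppose a maximum matching of $G-J$ misses $d$ vertices of $G-J$. Extend it to a maximal matching of $G$. This covers at least $|J|-1$ vertices of $J$, so $d\ge|J|-1$.

By (GE), there is $S\supseteq J$ such that $G-S$ has at least $|S|-1$ components, all factor-critical. It has at most $|S|-1$, since $G-b$ has a perfect matching for $b\in S$.

(b) Take a barrier $S\supseteq J$. If $S\ne J$, then $S$ contains an edge by the maximality of $J$. A matching containing that edge cannot cover the $|S|-1$ odd components of $G-S$. So $J$ is not good.

Conversely, suppose $J$ is a barrier. Let $K$ be a component of $G-J$, and let $bv$ be an edge with $b\in J$ and $v\in K$. A perfect matching of $G-b$ has exactly one edge entering each component. Replace its edges that meet $K$ by $bv$ and any perfect matching of $K-v$. The result contains $bv$ and covers $V(G)\setminus J$.

An edge inside $K$ lies in a perfect matching of $K-v$ for some $v$, since $K$ is factor-critical. This $v$ has a neighbour in $J$, so the same construction applies.

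(c) Take a barrier $S\supsetneq J$. The independence numbers of its $|S|-1\ge|J|$ components sum to at most $|J|$. So $|S|=|J|+1$, and every component is a clique. ∎

**Proof of Theorem 1.** The case $G=K_3$ is clear. Otherwise, by Lemma 6, we must decide whether $G^\circ$ has a good set.

If (A) holds, it has none, by Lemma 5. If (A) fails, Proposition 7 supplies one unless $G^\circ=G$ is a 2-connected EFC graph. In that case $G$ has at least five vertices, and by Lemma 8(b) it has no good set exactly when (B) holds. Conversely, (B) can hold only in that case, since it excludes pendant triangles. ∎

**Proof of Corollary 2.** A graph satisfying (B) has odd order and no cut vertex. Take a vertex $v$ of such a graph, and an inclusion-minimal matching $M$ of $G-v$ covering $N(v)$. Eiben and Kotrbčík [3, Theorem 5] proved that, in a 2-connected EFC graph, $G-v-V(M)$ is $K_{2m}$ or $K_{m,m}$ for some $m\ge0$. Thus $n\le1+2\Delta+2\Delta$.

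For the last assertion, a bad end of rank at least two in a graph of even order has a cut vertex, and every bad end contains a triangle. ∎

**Remark.** Theorem 1 contains the De Simone–Körner conjecture for line graphs, because every graph satisfying (A) or (B) has a cycle of length 5 or 7. This is clear for (A).

For (B), a 2-connected factor-critical graph can be built from an odd cycle by adding ears of odd length with distinct ends [6, §5.5]. So $G$ has an odd cycle $C$ of length at least five such that $G-V(C)$ has a perfect matching. Indeed, take the initial cycle or, if that is a triangle, combine it with the first ear that has interior vertices.

Choose a shortest such cycle $C=v_0v_1\dots$. If its length is at least nine, then $G-\{v_0,v_3,v_6\}$ has a perfect matching. By equimatchability, two of these three vertices are adjacent. The chord gives a shorter such cycle, a contradiction.

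## 6. Recognition

**Lemma 9.** *Let $G$ be a 2-connected EFC graph, and let $J$ be an independent barrier. Then at most two components of $G-J$ have more than one vertex.*

*Proof.* Since $G$ is factor-critical, any $q\ge1$ components have at least $q+1$ neighbours in $J$.

For a component $K$ with more than one vertex, define a graph $\Gamma_K$ on $N(K)$: join $b$ and $c$ if two disjoint edges of $G$ join $b$ and $c$ to $K$. By König's theorem and 2-connectivity, $\Gamma_K$ has an edge. For any edge $bc$ of $\Gamma_K$, every other vertex of $\Gamma_K$ is adjacent to $b$ or $c$. In particular, $\Gamma_K$ is connected.

For $K\ne K'$, every edge of $\Gamma_K$ meets every edge of $\Gamma_{K'}$. Otherwise we get four disjoint edges of $G$, and deleting their ends leaves $|J|-4$ vertices of $J$ and at least $|J|-1$ odd components outside $J$. Every matching containing these four edges then misses at least three vertices, which is impossible in an EFC graph.

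Suppose $K_1,K_2,K_3$ all have more than one vertex. By connectedness and the neighbour count, the union of any $j$ of the graphs $\Gamma_{K_i}$ contains a forest with $j$ edges. By (R), we can choose an edge from each so that they form a forest. The three edges meet pairwise, so they form a star with edges $bb_i\in E(\Gamma_{K_i})$.

An edge of $\Gamma_{K_1}$ avoiding $b$ would have to be $b_2b_3$. Then $b_1b_2$ or $b_1b_3$ would also be an edge of $\Gamma_{K_1}$, and it would miss $bb_3$ or $bb_2$ respectively. So every edge of $\Gamma_{K_1}$ contains $b$, and likewise for $K_2$ and $K_3$. By König's theorem, a single vertex $c_i$ meets all edges between $K_i$ and $J-b$.

Let $M$ consist of disjoint edges joining $b$ and $b_1$ to $K_1$. It covers $b$ and $c_1$, and hence all neighbours of the odd set $K_1\setminus V(M)$.

If some $c_i$ lies in $K_i$, we may assume the indices were chosen so that $i=2$. Add to $M$ an edge of $K_2$ at $c_2$. Then all neighbours of the odd set $K_2\setminus V(M)$ are covered too.

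Otherwise $N(K_i)=\{b,b_i\}$ for all $i$. Since $b$ is not a cut vertex, $b_2$ has a neighbour outside $K_2$. That neighbour lies outside $J\cup K_1$. Add the corresponding edge to $M$. Then all neighbours of $K_2$ are covered.

In both cases every matching containing $M$ misses at least two vertices, a contradiction. ∎

**Proof of Theorem 3.** A root graph of a line graph can be computed in linear time [9]. Condition (A), 2-connectivity and factor-criticality can be tested in polynomial time. By augmentation, a factor-critical graph is equimatchable if and only if there is no independent triple whose deletion leaves a graph with a perfect matching. This too can be tested in polynomial time.

It remains to search a 2-connected EFC graph for a maximal independent set $J$ that is a barrier. For distinct vertices $u,v$, compute
$$D(u,v)=\{z\notin\{u,v\}: G-u-v-z\text{ has a perfect matching}\}.$$

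Suppose $J$ exists, and let $K$ be a component of $G-J$. Take $u\in J$ and a perfect matching of $G-u$. Let $v\in J$ be the vertex matched into $K$. Then $K\subseteq D(u,v)$. Also $D(u,v)\cap J=\emptyset$, by counting odd components. Hence $K$ is a component of $G[D(u,v)]$. This gives a list of $O(n^3)$ candidates for $K$.

By Lemma 9, contracting at most two disjoint candidates turns $G$ into a connected bipartite graph with $J$ as one side. Try all such choices. Whenever the contracted graph is bipartite, test each side without contracted vertices for being a maximal independent set and a barrier of $G$. ∎

## 7. Proof of Theorem 4

Suppose $(f,H)$ is a bad end of rank $m\ge2$. All vertices of $H+f$ have degree $r$. If $H=K_{2m}$, then $r=2m$ and $G=K_{2m+1}$. If $H=K_{m,m}$, a neighbour of $f$ shows that $r=m+1$. Then $f$ is adjacent to all $2m>r$ vertices of $H$, which is impossible. So (A) holds exactly for the complete graphs in the statement.

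A 2-connected EFC graph with degrees in $\{1,r\}$ is $r$-regular and has odd order, so $r$ is even. For $r=2$, the EFC cycles on at least five vertices are $C_5$ and $C_7$. They satisfy (B): the components left by an independent barrier would be factor-critical paths, hence single vertices, and the cycle would be bipartite.

It remains to show that (B) is impossible when $G$ is $r$-regular, $r\ge4$ is even, and $G\ne K_{r+1}$. Suppose it holds.

Let $A$ be any maximum independent set, and put $k=|A|$. By Lemma 8, there is $S=A+s$ such that $G-S$ consists of $k$ odd cliques $K$. Each has order at most $r-1$. Let $e(S)\ge1$ be the number of edges in $S$. Summing the degrees in $S$ gives
$$2e(S)+\sum_K\bigl(|K|(r+1-|K|)-r\bigr)=r.$$
A single vertex contributes $0$ to the sum. Any other clique contributes at least $r-2$, with equality only if $|K|=r-1$. So there are two cases:

* **I.** All the cliques are single vertices, and $e(S)=r/2$.
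* **II.** One clique has order $r-1$, the others are single vertices, and $e(S)=1$.

The case is determined by $|V(G)|-2k$, so it is the same for every maximum independent set. Let $Z$ be the union of the single-vertex components of $G-S$.

### Case I

The graph $G-s$ is connected and bipartite, with sides $A$ and $Z$. The vertex $s$ has $r/2$ neighbours in each side. Let $\mu$ be a perfect matching of $G-s$.

Call a nonempty subset $X$ of one side *tight* if $N(X)-s=\mu(X)$. Both sides are tight. A tight set satisfies $r|X|\le|X|^2+r/2$, and hence $|X|\ge r$. In particular, it contains a non-neighbour of $s$.

*A barrier containing $s$ is disjoint from some tight set.* Indeed, its components are bipartite and factor-critical, hence single vertices. They form an independent set of size $k$ in $G-s$, which contains one end of every edge of $\mu$. A nonempty intersection of this set with a side is tight.

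By Lemma 8(a), it follows that no independent set containing $s$ meets every tight set. Hence some minimal tight sets $X\subseteq Z$ and $Y\subseteq A$ are joined by an edge. Otherwise we could take $s$ together with a non-neighbour of $s$ from each minimal tight set.

The set $X'=X\setminus\mu(Y)$ is a proper subset of $X$, and
$$N(X')-s\subseteq\mu(X)\setminus Y=\mu(X').$$
By minimality, $X'$ is empty. Likewise $Y\subseteq\mu(X)$. Since $G-s$ is connected, $X=Z$ and $Y=A$.

So $A$ and $Z$ are the only tight sets, and no independent set containing $s$ meets both. Therefore $G-N[s]=K_{p,p}$, where $p=k-r/2$. Since $G$ is connected, $p\le r-1$.

A neighbour of $s$ in $Z$ has a non-neighbour in $A$, because $k\ge r$. Extend this non-adjacent pair to a maximal independent set. By (B) and Lemma 8(a), that set is properly contained in a barrier $S'$. Thus $|S'|\ge3$. Also $S'$ meets both tight sets, so $s\notin S'$.

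The components of $G-S'$ that do not contain $s$ are single vertices. They form an independent set $T$ of $|S'|-2\ge1$ non-neighbours of $s$. So $T$ lies in one side, say $Z$. Then $N(T)\subseteq S'\cap A$, and
$$r\le|N(T)|\le|S'|-1=|T|+1\le p+1\le r.$$
Hence $T=Z\setminus N(s)$ and $|N(T)|=r<r-1+r/2=k$. A vertex of $A\setminus N(T)$ has degree at most $r/2+1<r$, a contradiction.

### Case II

Let $K$ be the clique of order $r-1$, and let $sa$ be the unique edge in $S$. Each vertex of $K$ has exactly two neighbours in $S$; call them its *pair*.

For $t\in K$, the set $T=Z+t$ is a maximum independent set. So for some $s'$, the graph $G-T-s'$ consists of a clique $K'$ of order $r-1$ and isolated vertices. Each vertex of $K-t$ has degree $r-1\ge3$ in $G-T$. It therefore either equals $s'$, or lies in $K'$ and is adjacent to $s'$.

If $s'\notin K$, then $K'=K-t+c$ for some $c\in S$, and $s'$ must be an end of $sa$. If $s'\in K$, then $K'=K-t-s'+s+a$. Thus, for every $t\in K$, one of the following holds.

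(i) All vertices of $K-t$ have the same pair, and this pair contains $s$ or $a$.

(ii) All but at most one of the $r-2$ vertices of $K-t$ have the pair $\{s,a\}$.

If no vertex has the pair $\{s,a\}$, then (i) holds for every $t$. All vertices of $K$ then have the same pair, and we let $v$ be any vertex of $K$. Otherwise, let $v$ have the pair $\{s,a\}$, and apply the dichotomy with $t=v$.

In either case, $G[N(v)]$ has a perfect matching, and $G[N[v]]$ is $K_{r+1}$ with at most $r-2$ edges removed. Hence at most $2(r-2)$ edges leave $N[v]$.

The graph $G-N[v]$ is nonempty. Every maximal matching of it is perfect, because adding a perfect matching of $G[N(v)]$ gives a maximal matching of $G$ that misses $v$. It contains no $K_4$, since $Z$ is independent and $S$ contains only one edge. By (S), it has a component $K_{m,m}$, where $1\le m\le r-1$. This component sends
$$2m(r-m)\ge2(r-1)$$
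edges to $N[v]$, a contradiction. ∎
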